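\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{ytableau}
\ytableausetup{smalltableaux,centertableaux}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{\sc Theorem}
\newtheorem{lem}[equation]{\sc Lemma}
\newtheorem{prop}[equation]{\sc Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{defin}{Definition}
\newtheorem*{ex}{Example}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\V}{\mathbb V}
\newcommand{\tG}{\widetilde\Gamma}

\begin{document}

\begin{center}
\Large
Box moves as perturbations of rank one\\[.3ex]
and the boundary of invariant subspace varieties
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
\noindent{\bf Abstract:}
Kosakowska and Schmidmeier have shown that a box move between two
Littlewood-Richardson tableaux puts the corresponding components of an
invariant subspace variety in boundary relation. We give a short proof by
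linear algebra. The boxes of the tableau serve as a basis, the invariant
subspace stays fixed, and the parameter occupies a single entry in the matrix
of the operator. No classification of embeddings is needed.

%======================================================================
\section{Introduction}
%======================================================================

Let $k$ be a field. A nilpotent $k$-linear operator of Jordan type
$\alpha=(\alpha_1,\alpha_2,\ldots)$ is a $k[T]$-module isomorphic to
$N_\alpha=\bigoplus_j k[T]/(T^{\alpha_j})$. An {\it embedding} $(A\subset B)$
is such a module $B$ together with a submodule $A$. The Jordan types of the
modules $B/T^iA$, $i\geq 0$, form the Littlewood-Richardson tableau
(LR-tableau) of the embedding \cite{klein}.

For an LR-tableau $\Gamma$ of type $(\alpha,\beta,\gamma)$, let
$\V_\Gamma\subset\Hom_k(N_\alpha,N_\beta)$ be the set of $k[T]$-linear
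monomorphisms with tableau $\Gamma$. If $k$ is algebraically closed, the
Zariski closures of these sets give the irreducible components of the variety
of all monomorphisms $N_\alpha\to N_\beta$ with cokernel isomorphic to
$N_\gamma$, see \cite{ks-boundary}. For $\Gamma\neq\tG$ one writes
$$\Gamma\prec_{\sf boundary}\tG\quad\text{if}\quad
\V_{\tG}\cap\overline\V_\Gamma\neq\emptyset.$$

An increasing box move exchanges two equally long runs of consecutive entries
in such a way that the smaller entries rise; the definition is recalled in
Section~\ref{sec-box}. Our subject is the following theorem of Kosakowska and
Schmidmeier \cite[Theorem~1.1]{ks-box}.

\begin{thm}\label{thm-boundary}
Let $k$ be algebraically closed. If an increasing box move takes $\Gamma$ to
$\tG$, then $\Gamma\prec_{\sf boundary}\tG$.
\end{thm}

We prove it together with its sharper form \cite[Theorem~5.1]{ks-box}, which
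provides a one-parameter family of embeddings. The method is already visible
in a small case.

\begin{ex}
There are two LR-tableaux with $\alpha=\gamma=(2,1)$ and $\beta=(3,2,1)$.
On the right we give names to the boxes of the second one.
$$\Gamma:\;\begin{ytableau} ~&~&1\\ ~&2\\ 1\end{ytableau}
\qquad\qquad
\tG:\;\begin{ytableau} ~&~&1\\ ~&1\\ 2\end{ytableau}
\qquad\qquad
\begin{ytableau} b&c&z\\ u&x\\ y\end{ytableau}$$
Let $B$ have these six boxes as a basis, and let $T$ act by
$$b\mapsto u\mapsto y+\mu x,\qquad c\mapsto x,\qquad z\mapsto y,
\qquad x,y\mapsto0 .$$
The filled boxes $x,y,z$ span a submodule $A$, and $TA=ky$. For every
$\mu\in k$, the modules $A$, $B$, $B/A$ have types $\alpha$, $\beta$, $\gamma$.
But $B/TA$ has type $(3,1,1)$ for $\mu\neq0$ and type $(2,2,1)$ for $\mu=0$.
So the tableau is $\Gamma$ for $\mu\neq 0$, and $\tG$ for $\mu=0$.
\end{ex}

The only earlier proof known to us is the original one, on which
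\cite{ks-boundary} and \cite{ks-cyclic} both rely. It starts from Kaplansky's
classification of cyclic embeddings, extends it to direct sums, and constructs
compatible decompositions into poles for the two tableaux. It then forms a
pull-back of extended poles, computes its tableau with filtrations coming from
endomorphism rings, and identifies the general member of a family with this
pull-back.

That family moves the subspace inside a fixed module. We fix the subspace and
move the operator instead. Then both $T^iA$ and $T^mB$ have bases which can be
read from the picture, and the change of tableau comes down to the question
whether the two lines $ky$ and $k(y+\mu x)$ coincide.

Several ingredients are not ours. Lemma~\ref{lem-basis} rests on a standard
dimension formula, see \cite[Section~2]{ks-boundary}. The links in
Lemma~\ref{lem-links} are a variant of the matchings in
\cite[Section~1]{schmidmeier} and of the partial maps in \cite{ks-box}, and the
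idea of choosing between $\Gamma$ and $\tG$ separately for each entry is taken
from the proof of \cite[Proposition~3.1]{ks-box}. Fixing $A$ and $B/A$ while
varying the off-diagonal block is the usual setting of Carlson's matrix
completion problem, see \cite{dodig-stosic}. All that we need is proved below.

\medskip
The paper is arranged as follows. Section~\ref{sec-tableaux} fixes the
notation for tableaux. In Section~\ref{sec-box} we link the columns of two
tableaux which differ by a box move. Section~\ref{sec-operator} defines the
operators and determines their tableaux, and Section~\ref{sec-line} turns them
into a straight line in $\Hom_k(N_\alpha,N_\beta)$, which completes the proof.
At the end we show that the hypothesis on the columns which do not take part
in the move can be dropped.

%======================================================================
\section{Tableaux and adapted bases}\label{sec-tableaux}
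%======================================================================

We draw the parts of a partition as columns and number the rows from the top.
A {\it tableau} is an increasing chain of partitions
$\Gamma=[\gamma^{(0)},\ldots,\gamma^{(s)}]$ in which consecutive terms differ by
at most one box in each column; we put $\gamma^{(i)}=\gamma^{(s)}$ for $i>s$.
The boxes of $\gamma^{(i)}\setminus\gamma^{(i-1)}$ are {\it filled} with the
entry $i$. Those of $\gamma^{(0)}$ are {\it empty} and count as having entry
$0$. A tableau is determined by how often each entry occurs in each row, and
the {\it union} of two tableaux is formed by adding these numbers.

We call $\Gamma$ an {\it LR-tableau} if, for all $c,i\geq1$, the columns
$c,c+1,\ldots$ together contain at least as many entries $i$ as entries $i+1$.
Its {\it type} is $(\alpha,\gamma^{(s)},\gamma^{(0)})$, where the length of the
$i$-th row of $\alpha$ is the number of entries $i$. In an LR-tableau, for all
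$i,m\geq1$,
\begin{equation}\label{eq-lattice}
\#\{\text{entries $i+1$ in rows $\leq m$}\}\;\leq\;
\#\{\text{entries $i$ in rows $<m$}\}.
\end{equation}
Indeed, if the leftmost box counted on the left lies in column $c$, then all
entries $i$ in the columns $c,c+1,\ldots$ lie in rows above that box.

The {\it tableau of an embedding} $(A\subset B)$ is the chain in which
$\gamma^{(i)}$ is the type of $B/T^iA$. It can be recognized from a suitable
basis.

\begin{lem}\label{lem-basis}
Let $(A\subset B)$ be an embedding and $\Gamma$ a tableau. Suppose $B$ has a
basis indexed by the boxes of $\Gamma$ such that, for all $i,m\geq0$, the
vectors for the boxes with entry $>i$ span $T^iA$, and those for the boxes in
rows $>m$ span $T^mB$. Then $(A\subset B)$ has tableau $\Gamma$.
\end{lem}

\begin{proof}
The type of $B/T^iA$ has $\dim B/(T^iA+T^mB)$ boxes in its first $m$ rows.
By hypothesis, this is the number of boxes in the first $m$ rows of
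$\gamma^{(i)}$.
\end{proof}

%======================================================================
\section{Box moves and links}\label{sec-box}
%======================================================================

For $1\leq e\leq f$, let $C(e,f)_n$ be the tableau with a single column of
length $n$ in which the entries $e,e+1,\ldots,f$ stand below the empty boxes,
if there are any. These tableaux and the empty columns are the
{\it column tableaux}.

\begin{defin}[{\cite[Section~3]{ks-box}}]
Let $\Gamma$, $\tG$ be LR-tableaux of the same type $(\alpha,\beta,\gamma)$.
An {\it increasing box move} takes $\Gamma$ to $\tG$ if
$$\Gamma=\Delta\cup C(e,f)_n\cup C(e',f')_{n'},\qquad
\tG=\Delta\cup C(e',f')_n\cup C(e,f)_{n'},$$
where $\Delta$ is a union of column tableaux, $n>n'$, $e<e'$ and $f-e=f'-e'$.
\end{defin}

We fix such a move for the rest of the paper. From now on, ``column'' means a
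member of these unions; their lengths are the parts of $\beta$.

It is convenient to regard $\Gamma$ and $\tG$ as two arrangements of the same
boxes. Put $\ell=f-e+1$. The boxes which move are $x_1,\ldots,x_\ell$, with
entries $e,\ldots,f$, and $y_1,\ldots,y_\ell$, with entries $e',\ldots,f'$.
If $r(z)$ and $\tilde r(z)$ denote the rows of a box $z$ in $\Gamma$ and in
$\tG$, then
$$r(x_t)=\tilde r(y_t)=n-\ell+t\;\;>\;\;n'-\ell+t=r(y_t)=\tilde r(x_t),$$
and $r(z)=\tilde r(z)$ for all other boxes. In particular, $\Gamma\neq\tG$.
Write $r^-(z)$ for the minimum and $r^+(z)$ for the maximum of $r(z)$ and
$\tilde r(z)$.

A {\it tail} is the last filled box of a column. A {\it head} is the first
filled box of a column, provided its entry is at least $2$. These notions are
the same for $\Gamma$ and for $\tG$.

\begin{lem}\label{lem-links}
There is an injective map $g$ from heads to tails which lowers the entry by
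one and satisfies $r^+(g(w))<r^-(w)$ for each head $w$.
\end{lem}

\begin{proof}
Fix $i\geq1$ and consider either of the two tableaux. Two boxes with entries
$i$ and $i+1$ which are adjacent in a column contribute equally to both sides
of \eqref{eq-lattice}. After discarding these pairs, we are left with the same
inequality for the heads with entry $i+1$ and the tails with entry $i$. List
both kinds from top to bottom. Then, for the $j$-th head, there is a $j$-th
tail and it lies in a strictly higher row.

This matching is as required if, in the chosen tableau, these heads are in
their rows $r^-$ and these tails are in their rows $r^+$. In $\Gamma$ this can
fail only at the head $x_1$ or the tail $y_\ell$, so only for
$i\in\{e-1,f'\}$. In $\tG$ it can fail only at the head $y_1$ or the tail
$x_\ell$, so only for $i\in\{e'-1,f\}$. As $e'-1$ and $f$ both lie strictly
between $e-1$ and $f'$, one of the two tableaux works for each $i$.
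\end{proof}

We say that the tail $g(w)$ is {\it linked} to the head $w$.

%======================================================================
\section{A perturbation of rank one}\label{sec-operator}
%======================================================================

Let $B$ be the vector space with the boxes as a basis, and $A$ the span of the
filled boxes. Let $u$ be the box directly above $y_1$ in $\tG$; it exists
since $n>n'\geq\ell$, and it is empty. For $\mu\in k$ define
$$T_\mu=S+L+\mu E,$$
where
\begin{itemize}
\item $S$ sends each box to the next box down its column in $\tG$,
\item $L$ sends the tail $g(w)$ to the head $w$,
\item $E$ sends $u$ to $x_1$,
\end{itemize}
and each of the three maps is zero on all remaining boxes. The restriction of
$T_\mu$ to $A$ does not depend on $\mu$. We write $B_\mu$ for $B$ with $T$
acting as $T_\mu$.

\begin{prop}\label{prop-family}
The pair $Q(\mu)=(A\subset B_\mu)$ is an embedding. Its tableau is $\tG$ for
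$\mu=0$ and $\Gamma$ for every $\mu\neq0$.
\end{prop}

\begin{proof}
{\it Step 1: the powers $T_\mu^iA$.}
Let $A_i$ be the span of the boxes with entry $>i$. The operator $T_\mu$ sends
a filled box to zero or to a box with the next entry, and each box with entry
at least $2$ arises in this way. Hence
\begin{equation}\label{eq-A}
T_\mu^iA=A_i\qquad(i\geq0).
\end{equation}

{\it Step 2: the powers $T_\mu^mB$.}
Introduce a second basis by putting $\hat y_t=y_t+\mu x_t$ for
$1\leq t\leq\ell$, and $\hat z=z$ for all other boxes; also put $\hat0=0$.
Let $F_m$ be the span of the $\hat z$ with $\tilde r(z)>m$. For each box $z$,
\begin{equation}\label{eq-shift}
T_\mu\hat z=\widehat{Sz}+L\hat z
\qquad\text{and}\qquad L\hat z\in F_{\tilde r(z)}.
\end{equation}
The first formula holds because $(S+\mu E)u=\hat y_1$ and
$S\hat y_t=\widehat{Sy_t}$. For the second, observe that a box $w$ lies in
$F_m$ whenever $r^-(w)>m$; for $w=y_t$ use $y_t=\hat y_t-\mu\hat x_t$. So
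$Lz\in F_{r^+(z)}$ for each box $z$, by Lemma~\ref{lem-links}. This gives the
claim, also for $z=y_t$ since $r^+(x_t)=r^+(y_t)=\tilde r(y_t)$.

By \eqref{eq-shift}, $T_\mu F_m\subset F_{m+1}$. If $z$ is not at the bottom of
its column, then $L\hat z=0$ and $T_\mu\hat z=\widehat{Sz}$. As every box below
the first row has the form $Sz$, we get $T_\mu F_m=F_{m+1}$. Thus $T_\mu$ is
nilpotent and
\begin{equation}\label{eq-B}
T_\mu^mB=F_m\qquad(m\geq0).
\end{equation}

{\it Step 3: the tableau.}
For $\mu=0$, the boxes are a basis as in Lemma~\ref{lem-basis} for $\tG$, by
\eqref{eq-A} and \eqref{eq-B}.

Let $\mu\neq0$. Attach to the box $x_t$ of $\Gamma$ the vector $\hat y_t$, and
to every other box the box itself. All the spaces $A_i$ and $F_m$ respect the
decomposition of $B$ into the planes $P_t=kx_t\oplus ky_t$ and the lines
spanned by the boxes which do not move. So the hypothesis of
Lemma~\ref{lem-basis} needs checking only in $P_t$. There we have
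$$A_i\cap P_t=\begin{cases}
P_t & i<e+t-1,\\ ky_t & e+t-1\leq i<e'+t-1,\\ 0&\text{otherwise,}
\end{cases}$$
$$F_m\cap P_t=\begin{cases}
P_t & m<r(y_t),\\ k\hat y_t & r(y_t)\leq m<r(x_t),\\ 0&\text{otherwise.}
\end{cases}$$
Since $\mu\neq0$, the vectors $\hat y_t$ and $y_t$ form a basis of $P_t$. The
formulas show that $\hat y_t$ belongs to the entry $e+t-1$ and the row
$r(x_t)$, and $y_t$ to the entry $e'+t-1$ and the row $r(y_t)$. These are the
entries and rows of $x_t$ and $y_t$ in $\Gamma$, so Lemma~\ref{lem-basis}
applies.
\end{proof}

%======================================================================
\section{The boundary relation}\label{sec-line}
%======================================================================

\subsection{A line of embeddings}

It remains to identify all the modules $B_\mu$ with $N_\beta$ in a way which
depends algebraically on $\mu$.

\begin{thm}\label{thm-line}
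Let $k$ be any field, and suppose an increasing box move takes $\Gamma$ to
$\tG$. There is an affine line $h_\mu=h_0+\mu h'$, $\mu\in k$, in
$\Hom_k(N_\alpha,N_\beta)$ such that $h_0\in\V_{\tG}$ and $h_\mu\in\V_\Gamma$
for every $\mu\neq0$.
\end{thm}

\begin{proof}
Let $z_j$ be the bottom box of the $j$-th column of $\tG$, so that
$\tilde r(z_j)=\beta_j$. For $b\in B$, let $\sigma_j(b)$ be the coefficient of
$\hat z_j$ when $b$ is written in the basis $(\hat z)$. Define
$\varphi_\mu:B_\mu\to N_\beta=\bigoplus_jk[T]/(T^{\beta_j})$ by
$$\varphi_\mu(b)=\Big(\sum_{t=0}^{\beta_j-1}
\sigma_j(T_\mu^tb)\,T^{\beta_j-1-t}\Big)_j .$$
By \eqref{eq-B} we have $\sigma_jT_\mu^{\beta_j}=0$, so $\varphi_\mu$ is
$k[T]$-linear.

Let $W$ be the span of those $\hat z$ for which $z$ is not a bottom box. The
kernel of $\varphi_\mu$ is a submodule, and it lies in $W$ since all $\sigma_j$
vanish on it. But the nilpotent operator $T_\mu$ is injective on $W$, where it
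is given by $\hat z\mapsto\widehat{Sz}$. So the kernel is zero, and
$\varphi_\mu$ is an isomorphism because the dimensions agree.

The module $A$ does not depend on $\mu$ and has type $\alpha$ by \eqref{eq-A}.
Identify it with $N_\alpha$ and let $h_\mu$ be the restriction of
$\varphi_\mu$ to $A$. Then $h_\mu$ is isomorphic to $Q(\mu)$, so it has the
required tableau by Proposition~\ref{prop-family}. Finally, $\mu$ enters the
formula for $h_\mu$ only through the one form $\sigma_j$ with $z_j=x_\ell$.
In terms of the basis dual to the boxes, this form is
$x_\ell^*-\mu y_\ell^*$. Hence $h_\mu=h_0+\mu h'$ for a fixed map $h'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-boundary}]
As $k\setminus\{0\}$ is Zariski dense in $k$, the point $h_0\in\V_{\tG}$ lies
in the closure of $\V_\Gamma$.
\end{proof}

\subsection{Two complements}

Nothing in this subsection is needed for the theorems above. The proof in
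\cite{ks-box} also shows that the general members of the family are isomorphic
to one extension, and that the special member is the sum of its end terms. Our
family has the same property.

\begin{rem}
Under $T_0$ the filled boxes form disjoint chains, along which both the entry
and the row $r$ increase. Hence $x_1$ and $y_1$ are in different chains. Let
$B'$ be spanned by the columns of $\tG$ which meet the chain of $x_1$, and
$B''$ by the other columns. Then $Q(0)$ is the direct sum of
$Q'=(A\cap B'\subset B')$ and $Q''=(A\cap B''\subset B'')$. Since $u\in B''$ and
$x_1\in B'$, there is an exact sequence $0\to Q'\to Q(\mu)\to Q''\to0$. For
$\mu\neq0$, multiplying $B'$ by $\mu$ gives an isomorphism $Q(1)\to Q(\mu)$.
\end{rem}

The assumption that $\Delta$ is a union of column tableaux is what makes poles
available in \cite{ks-box}. For our construction it is only a convenience.

\begin{prop}\label{prop-general}
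Theorems~\ref{thm-boundary} and~\ref{thm-line} remain true if the tableau
$\Delta$ in the definition of a box move is arbitrary.
\end{prop}

\begin{proof}
Cut $\Delta$ into its vertical columns, in which entries may now be skipped.
Call a box with entry $i\geq1$ a tail if the entry $i+1$ is not directly below
it, and a box with entry $i+1\geq2$ a head if the entry $i$ is not directly
above it. Lemma~\ref{lem-links}, the definition of $T_\mu$ and formula
\eqref{eq-shift} carry over unchanged. Three points need a further argument:
\eqref{eq-A}, the injectivity of $T_\mu$ on $W$, and \eqref{eq-B}.

The maps $S$ and $L$ raise the entries of filled boxes. A box with entry $i+2$,
where $i\geq 0$, is the image under $T_\mu$ of a box with entry $i+1$, up to a
box with a larger entry. So $T_\mu A_i+A_{i+2}=A_{i+1}$, and \eqref{eq-A}
follows by descending induction on $i$.

Let $0\neq b\in W$. Among the boxes $z$ for which $\hat z$ occurs in $b$,
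choose one with the largest entry $i$. The vector $Lb$ is a combination of
heads $w$ with entries between $2$ and $i+1$. In the basis $(\hat z)$, such a
head involves only $\hat w$ and, if $w=y_1$, also $\hat x_1$. A box directly
above $w$ or $x_1$ has entry less than $i$, so it is not $z$. Thus
$\widehat{Sz}$ does not occur in $Lb$, and by \eqref{eq-shift} it occurs in
$T_\mu b$. So $T_\mu$ is injective on $W$.

It follows that $T_\mu$ embeds $W\cap F_m$ in $F_{m+1}$. These two spaces have
the same dimension, which gives \eqref{eq-B}. The rest of the proof is
unchanged.
\end{proof}

\begin{ex}
Proposition~\ref{prop-general} yields $\Gamma\prec_{\sf boundary}\tG$ for
$$\Gamma:\;\begin{ytableau}
~&~&~&1\\ ~&~&~&2\\ ~&~&1\\ ~&~&3\\ ~&4\\ 1\end{ytableau}
\qquad\qquad
\tG:\;\begin{ytableau}
~&~&~&1\\ ~&~&~&2\\ ~&~&1\\ ~&~&3\\ ~&1\\ 4\end{ytableau}$$
Neither tableau is a union of column tableaux: there is an entry $3$ in the
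fourth row, but the third row contains no entry $2$ and $\gamma=(5,4,2)$ has no
part equal to $3$.
\end{ex}

\end{document}
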